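\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qp}{{q(\cdot)}}
\newcommand{\cqp}{{q'(\cdot)}}
\newcommand{\sx}{{s(\cdot)}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
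\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Sharp reverse H\"older inequalities for $\calA_\pp$ weights]
{Sharp reverse H\"older inequalities for $\calA_\pp$ weights\\ and sharp bounds for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the sharp reverse H\"older inequality for the variable exponent Muckenhoupt weights. If $1/\pp$ is log-H\"older continuous, then the exponent can be raised at each point by the factor $1+(C[w]_{\calA_\pp})^{-p(x)}$, with a constant that is independent of $w$. This is optimal at every point, and $\pp$ may be unbounded. We also obtain a two-sided estimate in terms of a Fujii--Wilson constant, and show that log-H\"older continuity cannot be replaced by any weaker modulus. As applications, we find the sharp range in which matrix $\calA_\pp$ is open, and we extend Buckley's sharp maximal inequality to variable exponents and matrix weights.
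\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find the optimal form of the reverse H\"older inequality for $\calA_\pp$ weights. We begin with the constant exponent theory, which serves as our model. Coifman and Fefferman~\cite{CF} showed that every Muckenhoupt weight $v$ satisfies
\[ \dashint_Q v^r\,dx\le C\Big(\dashint_Q v\,dx\Big)^r \]
for some $r>1$ and all cubes $Q$. Hyt\"onen and P\'erez~\cite{HP} (see also~\cite{HPR}) proved that one can take $C=2$ and $r=1+c_n/[v]'_{A_\infty}$, where $[v]'_{A_\infty}=\sup_Q v(Q)^{-1}\int_Q M(v\chi_Q)$ is the Fujii--Wilson constant. If $v=w^p$ and $[w]_{\calA_p}=[v]_{A_p}^{1/p}$, this gives $r=1+c[w]_{\calA_p}^{-p}$.

For a variable exponent $\pp$ we use the averages
\[ \av{f}{\pp,Q}=|Q|^{-1/p_Q}\|f\chi_Q\|_\pp,\qquad \frac1{p_Q}=\dashint_Q\frac{dx}{p(x)}. \]
(The basic definitions are in Section~\ref{sec:prelim}.) The class $\calA_\pp$ of~\cite{CDH,CFN} and the larger class $\calA_{\pp,\infty}$ of~\cite{YYZ} consist of the weights for which, respectively,
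\[ [w]_{\calA_\pp}=\sup_Q\av{w}{\pp,Q}\av{w^{-1}}{\cpp,Q},\qquad
[w]_{\calA_{\pp,\infty}}=\sup_Q\av{w}{\pp,Q}\exp\Big(-\dashint_Q\log w\Big) \]
is finite. We always have $[w]_{\calA_{\pp,\infty}}\le2[w]_{\calA_\pp}$.

Cruz-Uribe and Penrod~\cite[Theorem~1.1]{CP} proved that if $\pp\in LH(\R^n)$, $p_+<\infty$ and $w\in\calA_\pp$, then for all cubes $Q$,
\begin{equation}\label{eq:RH}
\av{w}{r\pp,Q}\le C_w\av{w}{\pp,Q},
\end{equation}
where
\[ r=1+c\,[w]_{\calA_\pp}^{-\left(1+2\frac{C_\infty p_+}{p_\infty p_-}\right)p_+},\qquad
C_w=C\,[w]_{\calA_\pp}^{\frac{C_\infty p_+}{p_-^2}(p_++1)}, \]
and $C_\infty$ is the log-H\"older constant of $\pp$ at infinity. They conjectured that the constant can be made to tend to $1$ as $r\to1$. Yang, Yuan and Zeng~\cite{YYZ} then showed that, for such exponents, the reverse H\"older inequality characterizes $\calA_{\pp,\infty}$. In their estimate, as stated in~\cite{YYZ2}, $r-1$ is exponentially small in $[w]_{\calA_{\pp,\infty}}$.

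Our main result improves both theorems. We let $r$ vary from point to point, and obtain at each $x$ the gain predicted by the constant exponent $p(x)$. The constant does not depend on the weight, and we do not assume that $p_+<\infty$.

\begin{theorem}\label{thm:main}
Let $\pp\in\Pp(\R^n)$ with $1/\pp\in LH(\R^n)$. There are constants $C_*$ and $C$, depending only on $n$ and the log-H\"older constant of $1/\pp$, with the following property. Let $w\in\calA_{\pp,\infty}$, $A\ge C_*[w]_{\calA_{\pp,\infty}}$ and $0\le\theta\le1$, and set
\[ r(x)=\frac1{1-\theta A^{-p(x)}}. \]
Then for all cubes $Q$,
\[ \av{w}{r(\cdot)\pp,Q}\le(1+C\theta)\av{w}{\pp,Q}. \]
\end{theorem}

For constant $r$ we get the following, which in particular proves the conjecture in~\cite{CP}.

\begin{corollary}\label{cor:const}
Let $\pp\in\Pp(\R^n)\cap LH(\R^n)$ with $p_+<\infty$, and let $w\in\calA_\pp$. Then~\eqref{eq:RH} holds for
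\[ 1\le r\le1+c\,[w]_{\calA_\pp}^{-p_+}\qquad\text{with}\qquad C_w=1+C(r-1)[w]_{\calA_\pp}^{p_+}, \]
where $c$ and $C$ depend only on $n$ and $\pp$. The same is true with $\calA_{\pp,\infty}$ in place of $\calA_\pp$.
\end{corollary}

Up to the value of $C_*$, Theorem~\ref{thm:main} is best possible for every exponent and at every point.

\begin{theorem}\label{thm:sharp}
Let $\pp\in\Pp(\R^n)$ with $1/\pp\in LH(\R^n)$.
\begin{enumerate}
\item[(a)] Given $A>1$ and $x_0$ with $p(x_0)<\infty$, there is a weight with $[w]_{\calA_\pp}\le CA$ such that $w\notin L^\qp_\loc$ whenever $\qp$ is continuous at $x_0$ and $q(x_0)>p(x_0)/(1-A^{-p(x_0)})$. The constant $C$ is independent of $A$ and $x_0$.
\item[(b)] If $p_+=\infty$ and $\pp\not\equiv\infty$, there is $w\in\calA_\pp$ such that $w\notin L^{r\pp}_\loc$ for every constant $r>1$.
\end{enumerate}
\end{theorem}

If we take $p(x_0)\ge p_+-1/\log A$ in (a), we see that the range in Corollary~\ref{cor:const} is optimal up to the value of $c$. By (b), a variable $r(\cdot)$ is unavoidable for unbounded exponents.

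\medskip

We can also identify the best constant exponent $r$ for each individual weight. For $p_+<\infty$ and $w\in L^\pp_\loc$, define
\[ V_Q=|Q|\Big(\frac{w}{\|w\chi_Q\|_\pp}\Big)^\pp\chi_Q,\qquad [w]'_\pp=\sup_Q\dashint_QMV_Q\,dx. \]
For constant $p$ this is $[w^p]'_{A_\infty}$. In place of log-H\"older continuity we assume that there is $B\ge1$ such that, for every family $\calQ$ of disjoint cubes,
\begin{equation}\label{eq:G}
\sum_{Q\in\calQ}\exp\Big(-\frac{B}{p_+(Q)-p_-(Q)}\Big)\le B.
\end{equation}

\begin{theorem}\label{thm:FW}
Let $\pp\in\Pp(\R^n)$ satisfy $p_+<\infty$, $1\in\calA_\pp$ and~\eqref{eq:G}; for instance, let $\pp\in LH(\R^n)$ with $p_+<\infty$. Let $w\in L^\pp_\loc$ be a weight and let $K=[w]'_\pp$.
\begin{enumerate}
\item[(a)] We have $K\le C[w]_{\calA_\pp}^{p_+}$.
\item[(b)] If $K<\infty$ and $1\le r\le1+c/K$, then~\eqref{eq:RH} holds with $C_w=1+C(r-1)K$.
\item[(c)] If~\eqref{eq:RH} holds with some $r>1$ and $C_w\ge1$, then $K\le Cr'\log(eC_w)$.
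\end{enumerate}
Here $c$ and $C$ depend only on $n$, $p_+$, $B$ and $[1]_{\calA_\pp}$.
\end{theorem}

Thus the infimum of the $r'$ for which~\eqref{eq:RH} holds with $C_w=2$ is comparable to $[w]'_\pp$. On the line, \eqref{eq:G} also holds for every exponent of bounded variation.

One might hope to drop~\eqref{eq:G}, at least when the maximal operator $M$ is bounded on $L^\pp$. This is impossible, and neither half of the log-H\"older condition can be replaced by a weaker modulus.

\begin{theorem}\label{thm:counter}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(s)\log(1/s)\to\infty$ as $s\to0$. In each of the following cases there is an exponent $\pp:\R\to[8/5,2]$ with $1\in\calA_\pp$, and a weight $w\in\calA_\pp$, having the stated properties.
\begin{enumerate}
\item[(a)] $\pp=2$ outside $[0,1]$, $|1/p(x)-1/p(y)|\le\omega(|x-y|)$, and $M$ is bounded on $L^\pp(\R)$, but $w\notin L^{r\pp}([0,1])$ for every $r>1$.
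\item[(b)] $\pp$ is Lipschitz and $|1/p(x)-1/2|\le\omega(1/|x|)$, but~\eqref{eq:RH} fails for every $r>1$ and every constant $C_w$.
\end{enumerate}
\end{theorem}

We do not have a characterization of the exponents for which every $\calA_\pp$ weight satisfies~\eqref{eq:RH}.

\medskip

Our applications concern matrix weights. Following~\cite{CPconv}, a $d\times d$ matrix weight $W$ belongs to $\calA_\pp$ if
\[ [W]_{\calA_\pp}=\sup_Q|Q|^{-1}\big\|\,\||W(x)W^{-1}(y)|\chi_Q(y)\|_{L^\cpp_y}\chi_Q(x)\big\|_{L^\pp_x}<\infty. \]
In~\cite{CP} this class was shown to be open under dilations of $\pp$ and of $\cpp$. We obtain a full neighborhood of $\pp$, with a linear bound on the new characteristic.

\begin{theorem}\label{thm:open}
Let $\pp\in\Pp(\R^n)$ with $1/\pp\in LH(\R^n)$, let $W\in\calA_\pp$, and let $A=C_*[W]_{\calA_\pp}$, where $C_*=C_*(n,d,\pp)$ is large enough. If $\qp\in\Pp(\R^n)$, $1/\qp\in LH(\R^n)$ and
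\[ -\frac{A^{-p(x)}}{p(x)}\le\frac1{q(x)}-\frac1{p(x)}\le\frac{A^{-p'(x)}}{p'(x)}\qquad\text{for all }x, \]
then $[W]_{\calA_\qp}\le C[W]_{\calA_\pp}$, where $C$ depends only on $n$, $d$ and the log-H\"older constants.
\end{theorem}

By Theorem~\ref{thm:sharp}, applied to $\pp$ and to $\cpp$, both ends of this range are sharp up to the value of $C_*$.

Finally, consider the Christ--Goldberg maximal operator
\[ M_W\vf(x)=\sup_{Q\ni x}\dashint_Q|W(x)W^{-1}(y)\vf(y)|\,dy. \]
For $d=1$ its norm on $L^\pp$ is the norm of $M$ on $L^\pp(w)$. It was shown to be bounded in~\cite{CDH,CFN} for scalar weights, and by Nieraeth and Penrod~\cite{NP} for matrix weights and $1<p_-\le p_+<\infty$. For constant exponents the sharp bound is due to Buckley~\cite{Buckley} and, for matrices, to Isralowitz and Moen~\cite{IM}. Cruz-Uribe and Penrod~\cite{CP} asked for the sharp bound for variable exponents. We answer their question.

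\begin{theorem}\label{thm:buckley}
Let $\pp\in\Pp(\R^n)$ with $1/\pp\in LH(\R^n)$ and $p_->1$. If $W\in\calA_\pp$, then
\[ \|M_W\vf\|_\pp\le C(n,d,\pp)\,[W]_{\calA_\pp}^{(p_-)'}\|\vf\|_\pp. \]
For every such $\pp$ the power $(p_-)'$ is optimal, even when $d=1$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:prelim} collects the facts we need about variable Lebesgue spaces. In Section~\ref{sec:RH} we prove Theorem~\ref{thm:main}. Unlike~\cite{CP,YYZ}, we do not estimate an $A_\infty$ constant of $w^\pp$; instead, we run the Coifman--Fefferman argument with a constant that depends on the point. In Section~\ref{sec:FW} we prove Theorem~\ref{thm:FW}, and in Section~\ref{sec:examples} we prove Theorems~\ref{thm:sharp} and~\ref{thm:counter}. Section~\ref{sec:matrix} contains the applications to matrix weights.

Cubes have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. A weight is a locally integrable function that is positive almost everywhere. The constants in $\lesssim$ and $\approx$ never depend on the weight or the cube; unless we say otherwise, they depend only on $n$ and the log-H\"older constants.

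\section{Preliminaries}\label{sec:prelim}

Let $\Pp(\R^n)$ be the set of measurable functions $\pp:\R^n\to[1,\infty]$. We write $p_+(E)$ and $p_-(E)$ for the essential supremum and infimum on $E$, and omit $E$ when $E=\R^n$. Throughout, $a=1/\pp$ and $a_Q=1/p_Q$, and $a_\pm(E)$ is defined in the same way. The conjugate exponent is given by $1/\cpp=1-a$. Set
\[ \rho_\pp(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,\qquad \|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\}, \]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. This is the norm used in~\cite{CP} when $\pp$ is finite, and in general the two norms agree up to a factor of $2$.

We use the following standard facts~\cite{DHHR}. We have $\|f\|_\pp\le1$ if and only if $\rho_\pp(f)\le1$, and $\|f\|_\pp\le\max\{1,\rho_\pp(f)\}$. H\"older's inequality holds with constant $2$. If $p_+<\infty$ and $\|f\chi_E\|_\pp\le1$, then
\begin{equation}\label{eq:modnorm}
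\|f\chi_E\|_\pp^{p_+(E)}\le\rho_\pp(f\chi_E)\le\|f\chi_E\|_\pp^{p_-(E)}.
\end{equation}
Let $\|\cdot\|^*_{\pp,Q}$ be the norm of $L^\pp(Q,dx/|Q|)$. From the definition, and from the inequality $t^p\le1+t^q$ for $p\le q$, we get
\begin{equation}\label{eq:star}
\|f\chi_Q\|_\pp=\big\||Q|^{a}f\big\|^*_{\pp,Q},\qquad \|f\|^*_{\pp,Q}\le2\|f\|^*_{\qp,Q}\quad\text{if }\pp\le\qp.
\end{equation}
By Jensen's inequality and~\eqref{eq:star}, for every exponent,
\begin{equation}\label{eq:jensen}
\exp\Big(\dashint_Q\log|f|\Big)\le\dashint_Q|f|\,|Q|^{a(x)-a_Q}\,dx\le2\av{f}{\pp,Q}.
\end{equation}
In particular, $1/2\le[w]_{\calA_{\pp,\infty}}\le2[w]_{\calA_\pp}$.

\begin{lemma}\label{lem:scale}
Let $0<t\le1$. If $\rho_\pp(f\chi_E)\le t$, then $\|f\chi_E\|_\pp\le t^{a_-(E)}$. If $\|f\chi_E\|_\pp\le t^{a_+(E)}$, then $\rho_\pp(f\chi_E)\le t$.
\end{lemma}

\begin{proof}
On the part of $E$ where $\pp<\infty$ we have $t^{a_+(E)p(x)}\le t\le t^{a_-(E)p(x)}$. If the remaining part has positive measure, then $a_-(E)=0$, and either hypothesis gives $|f|\le1$ there.
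\end{proof}

The next lemma turns a uniform constant into one that tends to $1$.

\begin{lemma}\label{lem:interp}
Suppose that $\pp\le\qp$ are infinite on the same set, and that $\av{f}{\qp,Q}\le D\av{f}{\pp,Q}<\infty$ with $D\ge1$. If $0\le\theta\le1$ and $1/q_\theta(\cdot)=(1-\theta)/\pp+\theta/\qp$, then
\[ \av{f}{q_\theta(\cdot),Q}\le(1+2D\theta)\av{f}{\pp,Q}. \]
\end{lemma}

\begin{proof}
Let $f_0=|f|\chi_Q/\|f\chi_Q\|_\pp$ and $f_1=|f|\chi_Q/\|f\chi_Q\|_\qp$. By Young's inequality and since $q_\theta\le q$,
\[ (f_0^{1-\theta}f_1^\theta)^{q_\theta}\le\frac{(1-\theta)q_\theta}{p}f_0^p+\frac{\theta q_\theta}{q}f_1^q\le f_0^p+\theta f_1^q \]
where the exponents are finite. Elsewhere $f_0,f_1\le1$. Hence $\|f_0^{1-\theta}f_1^\theta\|_{q_\theta(\cdot)}\le1+\theta$, which gives $\av{f}{q_\theta(\cdot),Q}\le(1+\theta)\av{f}{\pp,Q}^{1-\theta}\av{f}{\qp,Q}^\theta$. Finally, $(1+\theta)D^\theta\le1+2D\theta$.
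\end{proof}

\begin{definition}
A function $u:\R^n\to\R$ belongs to $LH(\R^n)$ if there are constants $C_0\ge1$ and $u_\infty$ such that for all $x,y$,
\[ |u(x)-u(y)|\le\frac{C_0}{\log(e+1/|x-y|)},\qquad |u(x)-u_\infty|\le\frac{C_0}{\log(e+|x|)}. \]
\end{definition}

When $p_+<\infty$, the conditions $\pp\in LH(\R^n)$ and $a\in LH(\R^n)$ are equivalent. If $a\in LH(\R^n)$, we set $p_\infty=1/a_\infty$, and there is $C_1=C_1(n,C_0)\ge1$ such that
\begin{equation}\label{eq:osc}
(\osc_Ra)\log(e/|R|)\le C_1\qquad\text{for all cubes with }|R|\le1.
\end{equation}

The following lemma is essentially known; part (b) is H\"ast\"o's local-to-global principle~\cite{Hasto}. We prove it because we need constants that do not depend on $p_+$. Sums and integrals with exponent $\infty$ are read as suprema.

\begin{lemma}\label{lem:LG}
Let $a\in LH(\R^n)$, and let $\calR$ be a family of disjoint cubes with side lengths in $[1/2,1]$.
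\begin{enumerate}
\item[(a)] If $|Q|\le1$, then $\av{f}{\pp,Q}\approx\|f\|^*_{\pp,Q}$.
\item[(b)] If $f$ is supported in $\bigcup\calR$, then $\|f\|_\pp\approx\big(\sum_{R\in\calR}\|f\chi_R\|_\pp^{p_\infty}\big)^{1/p_\infty}$.
\item[(c)] If the cube $Q$ is a union of cubes of $\calR$, then $|Q|^{a_Q}\approx|Q|^{a_\infty}$ and
\[ \av{f}{\pp,Q}\approx\Big(\dashint_QF^{p_\infty}\Big)^{1/p_\infty},\qquad F=\sum_{R\in\calR}\av{f}{\pp,R}\chi_R. \]
\item[(d)] For all cubes, $\av{1}{\pp,Q}\approx1$. If $\pp\le\qp$ and $1/\qp\in LH(\R^n)$, then $\av{f}{\pp,Q}\lesssim\av{f}{\qp,Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:star} and~\eqref{eq:osc}.

For (b), let $x_R$ be the center of $R$ and let $\tau_R=(e+|x_R|)^{-n-1}$. Then $\sum_R\tau_R\lesssim1$, and $t^{a_\pm(R)}\approx t^{a_\infty}$ for $\tau_R\le t\le1$. If $\rho_\pp(f)\le1$, apply Lemma~\ref{lem:scale} with $t_R=\min\{1,\rho_\pp(f\chi_R)+\tau_R\}$. We get $\|f\chi_R\|_\pp\lesssim t_R^{a_\infty}$, and $\sum t_R\lesssim1$, so the right side of (b) is $\lesssim1$. Conversely, suppose that the right side is at most $1$, and let $t_R=\min\{1,\|f\chi_R\|_\pp^{p_\infty}+\tau_R\}$. Then $\|f\chi_R\|_\pp\le t_R^{a_\infty}\le Ct_R^{a_+(R)}$. By Lemma~\ref{lem:scale}, $\rho_\pp(f/C)\le\sum t_R\lesssim1$.

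For (c), suppose that $\ell=\ell(Q)>1$ and split $Q$ according to whether $|x|\le\sqrt\ell$. This gives $|a_Q-a_\infty|\lesssim\ell^{-n/2}+1/\log\ell$, so $|Q|^{a_Q}\approx|Q|^{a_\infty}$. This is clear if $1/2\le\ell\le1$. The second assertion now follows from (b).

For small cubes, (d) follows from (a) and~\eqref{eq:star}. For large cubes, it then follows from (c) and Jensen's inequality.
\end{proof}

\section{The Sharp Reverse H\"older Inequality}\label{sec:RH}

In this section $a\in LH(\R^n)$, $A\ge e$ and $L=\log A$. We define $\qp$ and $\epsilon(\cdot)$ by
\[ \frac1{q(x)}=\frac{1-A^{-p(x)}}{p(x)},\qquad \epsilon(x)=\frac1{A^{p(x)}-1}, \]
so that $q=(1+\epsilon)p$ and $A^{-p}\le\epsilon\le2A^{-p}$. On $(0,1]$ the derivative of $te^{-L/t}$ lies in $[0,1]$, and that of $(e^{L/t}-1)^{-1}$ lies in $[0,3]$. Therefore $1/\qp$ and $1/\pp-1/\qp$ are log-H\"older continuous with the same constant as $a$, and
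\begin{equation}\label{eq:epsLip}
|\epsilon(x)-\epsilon(y)|\le3|a(x)-a(y)|.
\end{equation}

The heart of the proof is the estimate on small cubes.

\begin{lemma}\label{lem:small}
Let $|Q|\le1$ and $K\ge1/2$. Suppose that the weight $w$ satisfies
\begin{equation}\label{eq:dyadicAinf}
\av{w}{\pp,R}\le K\exp\Big(\dashint_R\log w\Big)
\end{equation}
for every dyadic subcube $R$ of $Q$, including $Q$. If $A\ge C(n,C_0)K$, then $\av{w}{\qp,Q}\lesssim\av{w}{\pp,Q}$. If $\pp$ is constant, the restriction $|Q|\le1$ is unnecessary.
\end{lemma}

\begin{proof}
The last assertion follows from the first by dilation. Normalize so that $\|w\chi_Q\|_\pp=1$, and let $V=|Q|w^\pp\chi_Q$. Then $\dashint_QV\le1$, and $V=0$ where $\pp=\infty$. Put
\[ A_1=e^{C_1+1}K,\qquad C_2=2e^{1+3C_1},\qquad U=A_1^\pp V,\qquad \Lambda(x)=\exp\big(2C_1Lp(x)^2\big), \]
and assume that $A\ge2^{n+2}eC_2A_1$.

Fix $\lambda>1$ and consider the maximal dyadic subcubes $R$ of $Q$ with $\dashint_RV>\lambda$. They cover $\{V>\lambda\}$ up to a null set, and they satisfy $\int_RV\le2^n\lambda|R|$ and $|R|\le1/\lambda$. Call such a cube \emph{good} if it contains a point $x$ with $\Lambda(x)\le\lambda$.

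First we show that $\pp$ is almost constant on a good cube. For such a point $x$, \eqref{eq:osc} gives
\[ \osc_Ra\le\frac{C_1}{\log\lambda}\le\frac{a(x)^2}{2L}. \]
So for $y\in R$ we have $a(y)\ge a(x)/2>0$ and $|p(x)-p(y)|\le1/L$. It follows that $\epsilon(x)\le2e\,\epsilon(y)$. By~\eqref{eq:epsLip}, $\lambda^{\epsilon(x)-\epsilon(y)}\le e^{3C_1}$. Thus
\begin{equation}\label{eq:compare}
\epsilon(x)\lambda^{\epsilon(x)}\le C_2\,\epsilon(y)\lambda^{\epsilon(y)}\qquad\text{if }x,y\in R\text{ and }\Lambda(x)\le\lambda.
\end{equation}

Next we apply~\eqref{eq:dyadicAinf} on a good cube. The number $m=\lambda|R|/|Q|$ satisfies $|R|\le m<\rho_\pp(w\chi_R)\le1$. By Lemma~\ref{lem:scale} and~\eqref{eq:osc},
\[ \|w\chi_R\|_\pp\ge m^{a_+(R)}\ge e^{-C_1}m^{a_R}. \]
Hence $\dashint_R\log w\ge a_R\log(\lambda/|Q|)-C_1-\log K$, which says that $\dashint_Ra\log(U/\lambda)\ge1$. Since $a\le1$,
\begin{equation}\label{eq:logplus}
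|R|\le\int_R\log^+(U/\lambda)\,dy.
\end{equation}
Summing over the good cubes and using~\eqref{eq:compare} and~\eqref{eq:logplus}, we obtain
\begin{equation}\label{eq:level}
\int_{\{\Lambda\le\lambda<V\}}\epsilon\lambda^{\epsilon-1}V\,dx\le2^nC_2\int_Q\epsilon\lambda^{\epsilon}\log^+(U/\lambda)\,dy.
\end{equation}
Here and below, integrals are taken over the set where $\pp<\infty$.

Let $T>1$, $V_T=\min\{V,T\}$ and $I=\int_QVV_T^\epsilon$; then $I<\infty$. We have
\[ V_T^\epsilon\le\Lambda^\epsilon+\int_1^T\chi_{\{\Lambda\le\lambda<V\}}\,\epsilon\lambda^{\epsilon-1}\,d\lambda,\qquad
\Lambda^\epsilon\le\exp\big(4C_1(Lp)^2e^{-Lp}\big)\le e^{3C_1}. \]
Since $1\le A_1\le A$, we also have $A_1^{p\epsilon}\le\exp(2Lpe^{-Lp})\le e$. Therefore
\[ \epsilon\int_1^T\lambda^\epsilon\log^+(U/\lambda)\,d\lambda\le\epsilon\,U\min\{U,T\}^\epsilon\le2e\Big(\frac{A_1}A\Big)^pVV_T^\epsilon\le\frac{VV_T^\epsilon}{2^{n+1}C_2}. \]
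If we integrate~\eqref{eq:level} over $1<\lambda<T$, these estimates give $I\le e^{3C_1}|Q|+I/2$. We absorb the last term and let $T\to\infty$ to get
\[ \dashint_QV^{1+\epsilon}\,dx\le2e^{3C_1}. \]
The left side equals $\rho_\qp(|Q|^{1/\pp-1/\qp}w\chi_Q)$. By~\eqref{eq:osc} applied to $1/\pp-1/\qp$, it follows that $|Q|^{1/p_Q-1/q_Q}\|w\chi_Q\|_\qp\lesssim1$. This is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=[w]_{\calA_{\pp,\infty}}$. By Lemma~\ref{lem:interp} it suffices to prove that
\begin{equation}\label{eq:endpoint}
\av{w}{\qp,Q}\lesssim\av{w}{\pp,Q}.
\end{equation}
If $|Q|\le1$, this is Lemma~\ref{lem:small}. If $|Q|>1$, let $\calR$ be the dyadic subcubes of $Q$ with side length in $(1/2,1]$, and let $u=\sum_{R\in\calR}\av{w}{\pp,R}\chi_R$. By Lemma~\ref{lem:LG}(c) and the case of small cubes,
\[ \av{w}{\qp,Q}\lesssim\av{u}{q_\infty,Q},\qquad \av{u}{p_\infty,Q}\lesssim\av{w}{\pp,Q}. \]
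If $p_\infty=\infty$, then $q_\infty=\infty$ and we are done. Otherwise, let $P$ be a dyadic subcube of $Q$ that is a union of cubes of $\calR$. By Lemma~\ref{lem:LG}(c), and by~\eqref{eq:jensen} on each $R\in\calR$,
\[ \av{u}{p_\infty,P}\lesssim\av{w}{\pp,P}\le K\exp\Big(\dashint_P\log w\Big)\le2K\exp\Big(\dashint_P\log u\Big). \]
On the other dyadic subcubes $u$ is constant. So $u$ satisfies~\eqref{eq:dyadicAinf} with the constant exponent $p_\infty$ and with $CK$ in place of $K$. Since $q_\infty=p_\infty/(1-A^{-p_\infty})$, Lemma~\ref{lem:small} gives $\av{u}{q_\infty,Q}\lesssim\av{u}{p_\infty,Q}$ if $C_*$ is large enough. This proves~\eqref{eq:endpoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Let $A=2C_*[w]_{\calA_\pp}$, or $A=C_*[w]_{\calA_{\pp,\infty}}$, and define $r_0$ by $r_0'=A^{p_+}$. Then $r_0\pp\le\qp$, so $\av{w}{r_0\pp,Q}\lesssim\av{w}{\pp,Q}$ by~\eqref{eq:endpoint} and Lemma~\ref{lem:LG}(d). For $1<r\le1+A^{-p_+}$, apply Lemma~\ref{lem:interp} with $\theta=r_0'/r'\le(r-1)A^{p_+}$.
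\end{proof}

\section{The Fujii--Wilson Constant}\label{sec:FW}

In this section $p_+<\infty$, and $\|\cdot\|$ denotes $\|\cdot\|_\pp$. Constants depend on the parameters listed in Theorem~\ref{thm:FW}.

We first check that log-H\"older exponents satisfy the hypotheses of that theorem. By Lemma~\ref{lem:LG}(d), $1\in\calA_\pp$. Let $d_Q=\dist(0,Q)$. Then $\osc_Qa\le2C_0/\log(e+d_Q)$. Together with~\eqref{eq:osc}, this shows that for $B$ large each term in~\eqref{eq:G} is at most
\[ \min\{1,|Q|\}(e+d_Q)^{-n-1}\le C_n\int_Q(e+|x|)^{-n-1}\,dx, \]
and~\eqref{eq:G} follows. For exponents of bounded variation on $\R$, use $e^{-B/t}\le t/B$.

Condition~\eqref{eq:G} enters only through the next lemma, a form of Berezhno\u{\i}'s property~$G$; see~\cite{Ber} and~\cite[Section~7.3]{DHHR}.

\begin{lemma}\label{lem:G}
Assume~\eqref{eq:G}, and let $G=e^B+B$. Let $\calQ$ be a family of disjoint cubes with union $\Omega$. If $\|g\chi_Q\|\le\|f\chi_Q\|$ for all $Q\in\calQ$, then $\|g\chi_\Omega\|\le G\|f\chi_\Omega\|$.
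\end{lemma}

\begin{proof}
Assume that $\|f\chi_\Omega\|=1$. Let $N_Q=\|f\chi_Q\|$, and let $\tau_Q$ be the term of~\eqref{eq:G} that corresponds to $Q$. If $N_Q\ge\tau_Q$, then $N_Q^{p_-(Q)}\le e^BN_Q^{p_+(Q)}\le e^B\rho_\pp(f\chi_Q)$ by~\eqref{eq:modnorm}. Otherwise $N_Q^{p_-(Q)}\le\tau_Q$. Hence $\rho_\pp(g\chi_\Omega)\le\sum_QN_Q^{p_-(Q)}\le G$.
\end{proof}

We say that $w$ has \emph{decay} $(D,\delta)$, where $D\ge1$ and $0<\delta\le1$, if
\[ \|w\chi_E\|\le D\big(|E|/|Q|\big)^\delta\|w\chi_Q\|\qquad\text{for all cubes }Q\text{ and all }E\subset Q. \]
In this case, since $|\{V_Q>\lambda\}|\le|Q|/\lambda$, inequality~\eqref{eq:modnorm} gives
\begin{equation}\label{eq:tail}
\frac1{|Q|}\int_{\{V_Q>\lambda\}}V_Q\,dx\le\min\{1,D\lambda^{-\delta}\}.
\end{equation}
Integrating against $d\lambda/\lambda$ gives $\dashint_QV_Q\log^+V_Q\le\log(eD)/\delta$. By Wiener's $L\log L$ estimate for $M$,
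\begin{equation}\label{eq:decayFW}
[w]'_\pp\le C_n\log(eD)/\delta.
\end{equation}

We obtain decay by iterating over level sets. This technique goes back to Diening~\cite{Diening}; see also~\cite{Lerner,Shal}.

\begin{lemma}\label{lem:iterate}
Let $\tau\ge1$ and $1/2\le\kappa<1$. Suppose that $\|w\chi_E\|\le\kappa\|w\chi_\Omega\|$ whenever $\Omega$ is a bounded union of disjoint cubes $Q_j$, $E\subset\Omega$, and $|E\cap Q_j|\le e^{-\tau}|Q_j|$ for all $j$. Then $w$ has decay $(2,\delta)$ with $\delta=\log(1/\kappa)/(\tau+n)$.
\end{lemma}

\begin{proof}
Suppose that $E\subset Q$ and $|E|\le e^{-k(\tau+n)}|Q|$ with $k\ge1$. Let $Q_j$ be the maximal dyadic subcubes of $Q$ in which $E$ has density greater than $e^{-\tau-n}$. These densities are at most $e^{-\tau}$. The union $\Omega$ contains almost all of $E$, and $|\Omega|\le e^{-(k-1)(\tau+n)}|Q|$. By induction on $k$, $\|w\chi_E\|\le\kappa^k\|w\chi_Q\|$. Now take $k$ as large as possible.
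\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FW}]
(a) Let $w\in\calA_\pp$, and take $E$ and $\Omega$ as in Lemma~\ref{lem:iterate} with $\tau=1$. By H\"older's inequality,
\[ |Q_j|/2\le|Q_j\setminus E|\le2\|w\chi_{Q_j\setminus E}\|\,\|w^{-1}\chi_{Q_j}\|_\cpp, \]
so $\|w\chi_{Q_j}\|\le4[w]_{\calA_\pp}\|w\chi_{Q_j\setminus E}\|$. Normalize so that $\|w\chi_\Omega\|=1$. By Lemma~\ref{lem:G} and~\eqref{eq:modnorm},
\[ \rho_\pp(w\chi_{\Omega\setminus E})\ge\eta:=(4G[w]_{\calA_\pp})^{-p_+}. \]
Hence $\rho_\pp(w\chi_E)\le1-\eta$ and $\|w\chi_E\|\le(1-\eta)^{1/p_+}$. By Lemma~\ref{lem:iterate}, $w$ has decay $(2,c[w]_{\calA_\pp}^{-p_+})$. Now (a) follows from~\eqref{eq:decayFW}.

(b) Fix $Q$ and write $V=V_Q$. The Calder\'on--Zygmund decomposition gives
\[ \int_{\{V>\lambda\}}V\le2^n\lambda|\{x\in Q:MV>\lambda\}|,\qquad\lambda\ge1, \]
so $\dashint_QV\log^+V\le2^nK$. Let $E\subset Q$ with $|E|\le e^{-\tau}|Q|$. Splitting $E$ according to whether $V\le e^{\tau/2}$, we get
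\[ \frac1{|Q|}\int_EV\le e^{-\tau/2}+\frac{2^{n+1}K}\tau\le\frac{2^{n+2}K}\tau. \]
For $\tau=2^{n+2}(2G)^{p_+}K$ this gives $\|w\chi_E\|\le(2G)^{-1}\|w\chi_Q\|$. By Lemmas~\ref{lem:G} and~\ref{lem:iterate}, $w$ has decay $(2,\delta)$ with $\delta\approx1/K$. Let $\epsilon=\delta/2$. By~\eqref{eq:tail},
\[ \dashint_QV^{1+\epsilon}\le1+2\epsilon\int_1^\infty\lambda^{\epsilon-\delta-1}\,d\lambda=3. \]

Let $\phi=(a_Q-a)\log|Q|$. We have $\av{1}{\pp,Q}\av{1}{\cpp,Q}\le[1]_{\calA_\pp}$, and by~\eqref{eq:jensen} each factor is at least $1/2$. So both factors are bounded, and~\eqref{eq:jensen}, applied to $\pp$ and to $\cpp$, gives $\dashint_Qe^{|\phi|}\le C$. Put $r=1+\epsilon/(4p_+)$. Then
\[ \rho_{r\pp}\Big(\frac{|Q|^{a_Q/r'}w\chi_Q}{\|w\chi_Q\|}\Big)=\dashint_QV^re^{(r-1)p\phi}\,dx\le C. \]
Here we used H\"older's inequality with exponent $(1+\epsilon)/r$, whose conjugate is at most $4/\epsilon$. This proves~\eqref{eq:RH} for this $r$ with $C_w=C$. Lemma~\ref{lem:interp} gives the stated constant for all smaller $r$.

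(c) By the proof of (a), the weight $1$ has decay $(2,c)$. Also $\|\chi_Q\|\le C|Q|^{a_Q}$, as shown in (b). So for $E\subset Q$, H\"older's inequality and~\eqref{eq:RH} give
\[ \|w\chi_E\|\le2\|w\chi_Q\|_{r\pp}\|\chi_E\|^{1/r'}\le CC_w\big(|E|/|Q|\big)^{c/r'}\|w\chi_Q\|. \]
Now apply~\eqref{eq:decayFW}.
\end{proof}

\section{Sharpness and Counterexamples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $a_0=a(x_0)$, $\eta=A^{-p(x_0)}$ and $y=|x-x_0|$, and define
\begin{equation}\label{eq:power}
w(x)=\max\{1,y^{-n(1-\eta)a_0}\}.
\end{equation}
If $\qp$ is as in the statement, then near $x_0$ it exceeds a constant $s>p(x_0)/(1-\eta)$. Since $w\notin L^s$ near $x_0$, we have $w\notin L^\qp_\loc$.

Fix $0<t\le1$. On $B(x_0,t)$ we have $w=At^{n\eta a_0}g^{a_0}$, where $g=\eta(y/t)^{n\eta}y^{-n}$. The integral of $g$ over this ball is $|B(0,1)|$. Since $1+g\le2y^{-n}$, log-H\"older continuity gives $g^{a_0}\lesssim(1+g)^{a(x)}$. Hence
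\begin{equation}\label{eq:ball}
\|w\chi_{B(x_0,t)}\|_\pp\lesssim At^{n\eta a_0}.
\end{equation}
We claim that for all cubes,
\begin{equation}\label{eq:A1}
\av{w}{\pp,Q}\lesssim A\inf_Qw.
\end{equation}
If $\dist(x_0,Q)\ge\ell(Q)$, then $\sup_Qw\lesssim\inf_Qw$, and we use Lemma~\ref{lem:LG}(d). Otherwise $Q\subset B(x_0,t)$ with $t=(1+\sqrt n)\ell(Q)$. If $t\le1$, then $|Q|^{a_Q}\approx t^{na_0}$ and $\inf_Qw\ge t^{-n(1-\eta)a_0}$, so~\eqref{eq:A1} follows from~\eqref{eq:ball}. If $t>1$, then $|Q|^{a_Q}\gtrsim1$ and $1\le w\le1+w\chi_{B(x_0,1)}$, and again we use~\eqref{eq:ball}. Since $\av{1}{\cpp,Q}\lesssim1$, \eqref{eq:A1} implies that $[w]_{\calA_\pp}\lesssim A$.

(b) Since $a$ is continuous, there are points $x_k$ with $k\le p(x_k)<\infty$. Let $w_k$ be the weight~\eqref{eq:power} for $x_k$ and $A=2$, and let $w=\sum_k2^{-k}w_k$. For each $Q$, the numbers $\inf_Qw_k$ are bounded in $k$. Summing~\eqref{eq:A1}, we find that $w\in L^\pp_\loc$ and that $w$ also satisfies~\eqref{eq:A1}. Thus $w\in\calA_\pp$. Given $r>1$, we have $r>(1-2^{-p(x_k)})^{-1}$ for large $k$, so $w\notin L^{r\pp}_\loc$ by (a).
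\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We treat the two cases together. Let $D_k=k^2$, and let $H_k\ge e^{D_k}$ be large numbers to be chosen. Set
\[ S_k=4^{-k},\quad h_k=e^{-H_k}\quad\text{in case (a)};\qquad S_k=e^{H_k},\quad h_k=1\quad\text{in case (b)}. \]
We require that $S_k/h_k$ be an integer greater than $1$, and in case (b) that $S_{k+1}\ge4S_k$. Divide each block $I_k=[S_k,2S_k]$ into cells of length $h_k$. On the cell with center $z$ define
\[ t(x)=\min\Big\{D_k,\log\frac{h_k}{2|x-z|}\Big\},\qquad b(x)=\frac{t(x)}{8H_k}, \]
and let $t=b=0$ outside the blocks. Note that $0\le b\le1/8$. Define
\[ \frac1\pp=\frac12+b,\qquad w=\frac{e^{t/2}}{1+t}\quad\text{in case (a)},\qquad w=\frac{e^{3t/8}}{1+t}\quad\text{in case (b)}. \]

\emph{Regularity of the exponent.} The function $b\chi_{I_k}$ is bounded by $D_k/(8H_k)$ and is Lipschitz with constant $e^{D_k}/(4h_kH_k)$. In case (b) this gives both required properties once $H_k$ is large. In case (a), let $s=|x-y|$. The values of $b\chi_{I_k}$ at $x$ and $y$ differ by at most $D_k/(8H_k)$ if $s\ge e^{-3H_k}$, and by at most $e^{2H_k}s\le s^{1/3}$ otherwise. For $H_k$ large, each bound is at most $\omega(s)$ in its range. So $b=\sup_kb\chi_{I_k}$ has modulus of continuity $\omega$.

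\emph{The distribution of $t$.} For $0\le\tau\le D_k$, the set $\{t\ge\tau\}$ fills the proportion $e^{-\tau}$ of each cell of $I_k$. Hence the averages of $e^t(1+t)^{-2}$ and of $e^{3t/8}(1+t)^3$ over cells are uniformly bounded.

Next, let $J$ be an interval that meets $I_k$, with $|J|<h_k$. Then $J$ meets no other block, and with $t_J=\inf_Jt$ we have
\begin{equation}\label{eq:BLO}
|\{x\in J:t(x)>t_J+\tau\}|\le8e^{-\tau}|J|.
\end{equation}
To see this, we may assume that $\tau\ge1$ and that the set is not empty. Let $\eta=h_ke^{-t_J}/2$. The points of the set lie within $\eta e^{-\tau}$ of one of at most two centers, while $\overline J$ contains a point at distance at least $\eta$ from all centers. So the set has measure at most $4\eta e^{-\tau}$, and $|J|\ge\eta/2$.

\emph{The $\calA_\pp$ condition.} Let $f$ be $w$ or $1$, let $J$ be an interval of length $s$, and put $g=fs^b$. Since $\pp\le2$ and $\cpp\le3$, \eqref{eq:star} gives
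\begin{equation}\label{eq:23}
s^{-1}\|f\chi_J\|_\pp\|f^{-1}\chi_J\|_\cpp=\|g\|^*_{\pp,J}\|g^{-1}\|^*_{\cpp,J}\le4\Big(\dashint_Jg^2\Big)^{1/2}\Big(\dashint_Jg^{-3}\Big)^{1/3}.
\end{equation}
Outside the blocks $g=1$. On $I_k$,
\[ g=\Phi(t):=e^{(\beta-\sigma)t/8}(1+t)^{-j},\qquad\sigma=\frac{\log(h_k/s)}{H_k}, \]
where $(\beta,j)=(3,1)$ if $f=w$, and $(\beta,j)$ is $(-1,0)$ or $(0,0)$ if $f=1$. We bound~\eqref{eq:23} in three cases.

First, suppose that $J$ meets a block with $0<\sigma\le1$. On $J$ we have
\[ e^{-(t-t_J)/4}(1+t-t_J)^{-1}\le g/\Phi(t_J)\le e^{3(t-t_J)/8}, \]
so~\eqref{eq:23} is bounded by~\eqref{eq:BLO}.

Second, suppose that $J$ meets a block with $\sigma>1$. Then $\osc_Jt\le2e^{D_k-\sigma H_k}\le2e^{1-\sigma}$, so $g$ is comparable to a constant on $J$.

Third, suppose that $\sigma\le0$ for every block that meets $J$. Then all cells that meet $J$ lie in $3J$. If $-1\le\sigma\le0$, the averages of $g^2+g^{-3}$ over the cells of $I_k$ are bounded. If $\sigma<-1$, then $S_k\le h_ke^{H_k}<s$, and $g$ is the function for $\sigma=-1$ multiplied by a factor between $1$ and $(s/S_k)^{1/8}$. These blocks contribute at most $C\sum_{S_k<s}(S_k/s)^{3/4}\le C$ to $\dashint_J(g^2+g^{-3})$.

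Thus $1$ and $w$ belong to $\calA_\pp$. Kopaliani~\cite{Kop} proved that $M$ is bounded on $L^\pp$ if $1<p_-\le p_+<\infty$, $\pp$ is constant outside a ball, and $1\in\calA_\pp$. This applies in case (a).

\emph{Failure of the reverse H\"older inequality.} Fix $r>1$ and let $E_k=\{x\in I_k:t=D_k\}$. Then $|E_k|=e^{-D_k}S_k$, and on $E_k$ the exponent is a constant $p_k$, with $1/p_k=1/2+D_k/(8H_k)$. In case (a),
\[ \|w\chi_{E_k}\|_{r\pp}=\frac{e^{k^2/2}}{1+k^2}\big(4^{-k}e^{-k^2}\big)^{1/(rp_k)}\to\infty. \]
In case (b), take $Q=I_k$. Then $|Q|^{a_Q}\approx S_k^{1/2}$, since $\dashint_Qt\le1$. By~\eqref{eq:star} and the third case above, $\av{w}{\pp,Q}\lesssim1$. Since $D_k^2\le H_k$,
\[ \av{w}{r\pp,Q}\gtrsim S_k^{-1/(2r)}\frac{e^{3D_k/8}}{1+D_k}|E_k|^{1/(rp_k)}\gtrsim\frac{e^{3D_k/(8r')}}{1+D_k}\to\infty.\qedhere \]
\end{proof}

\begin{remark}
Without any continuity assumption, the pairs $(\pp,w)$ with $1<p_-\le p_+<\infty$ for which $M$ is bounded on $L^\pp(w)$ are characterized in~\cite{GOR}. Theorem~\ref{thm:counter} concerns the weaker hypothesis $w\in\calA_\pp$.
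\end{remark}

\section{Matrix Weights: Openness and the Maximal Operator}\label{sec:matrix}

A matrix weight is a locally integrable function whose values are symmetric, positive definite $d\times d$ matrices almost everywhere. We write $|X|$ for the operator norm of a matrix $X$, and recall that $|XY|=|YX|$ for symmetric $X$ and $Y$. In this section constants may depend on $d$.

Let $W\in\calA_\pp$. By the John ellipsoid theorem (see~\cite{Goldberg,CPconv}), for each cube there are positive definite matrices $\calW_Q$ and $\overline\calW_Q$, the reducing operators, such that for every matrix $X$,
\begin{equation}\label{eq:reduce}
\av{|WX|}{\pp,Q}\approx|\calW_QX|,\qquad\av{|W^{-1}X|}{\cpp,Q}\approx|\overline\calW_QX|.
\end{equation}
Applying~\eqref{eq:reduce} first in one variable and then in the other gives
\begin{equation}\label{eq:redchar}
[W]_{\calA_\pp}\approx\sup_Q|\calW_Q\overline\calW_Q|\approx[W^{-1}]_{\calA_\cpp};
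\end{equation}
see~\cite[Proposition~4.7]{CPconv}.

\begin{lemma}\label{lem:matrixRH}
Let $1/\pp,1/\qp\in LH(\R^n)$, $W\in\calA_\pp$ and $A=C_*[W]_{\calA_\pp}$, with $C_*$ large enough. Then for all cubes,
\begin{align*}
\av{|W\calW_Q^{-1}|}{\qp,Q}&\lesssim1&&\text{if }1/\qp\ge(1-A^{-\pp})/\pp,\\
\av{|W^{-1}\calW_Q|}{\qp,Q}&\lesssim[W]_{\calA_\pp}&&\text{if }1/\qp\ge(1-A^{-\cpp})/\cpp.
\end{align*}
\end{lemma}

\begin{proof}
For $\ve\ne0$ we have $|W(x)\ve|/|W(y)\ve|\le|W(x)W^{-1}(y)|$. Hence $[|W\ve|]_{\calA_\pp}\le[W]_{\calA_\pp}$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:LG}(d) to these scalar weights, with $\ve$ running over the columns of $\calW_Q^{-1}$. This gives $\av{|W\calW_Q^{-1}|}{\qp,Q}\lesssim\av{|W\calW_Q^{-1}|}{\pp,Q}\approx1$. By~\eqref{eq:redchar}, the same argument applies to $W^{-1}$ and $\cpp$, and gives
\[ \av{|W^{-1}\calW_Q|}{\qp,Q}\lesssim|\overline\calW_Q\calW_Q|\lesssim[W]_{\calA_\pp}.\qedhere \]
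\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The hypothesis says that $\qp$ satisfies the first condition in Lemma~\ref{lem:matrixRH} and that $\cqp$ satisfies the second. Since $|W(x)W^{-1}(y)|\le|W(x)\calW_Q^{-1}|\,|W^{-1}(y)\calW_Q|$,
\[ [W]_{\calA_\qp}\le\sup_Q\av{|W\calW_Q^{-1}|}{\qp,Q}\av{|W^{-1}\calW_Q|}{\cqp,Q}\lesssim[W]_{\calA_\pp}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buckley}]
Here constants may also depend on $p_-$. We follow the pattern of the constant exponent proofs, which combine a stopping time argument with the sharp reverse H\"older inequality for the dual weight; compare~\cite{HPR,IM}.

Let $K=[W]_{\calA_\pp}$, take $A$ as in Lemma~\ref{lem:matrixRH}, and set
\[ \delta=\frac{A^{-(p_-)'}}{(p_-)'},\qquad\sx=\frac{\pp}{1+\delta}. \]
Then $1/s'(\cdot)=1/\cpp-\delta/\pp\ge(1-A^{-\cpp})/\cpp$. By H\"older's inequality and Lemma~\ref{lem:matrixRH},
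\[ c_Q:=\dashint_Q|\calW_QW^{-1}\vf|\lesssim K\av{|\vf|}{\sx,Q}. \]
So by~\eqref{eq:reduce}, the function $h_Q=c_Q|W\calW_Q^{-1}|\chi_Q$ satisfies
\begin{equation}\label{eq:hQ}
\|h_Q\|_\pp\lesssim K|Q|^{a_Q}\av{|\vf|}{\sx,Q}.
\end{equation}

Every cube lies in a cube of comparable size from one of $3^n$ shifted dyadic grids. By this and monotone convergence, we may restrict the supremum in $M_W$ to a finite subset $\calF$ of one such grid $\calD$. Define $\calS\subset\calF$ recursively. It contains the maximal cubes of $\calF$, and with each $Q$ it contains the maximal $P\in\calF$ such that $P\subsetneq Q$ and $\dashint_P|\calW_QW^{-1}\vf|>2c_Q$. These cubes $P$ cover at most half of $Q$, so $\calS$ is sparse. Comparing each cube of $\calF$ with the smallest cube of $\calS$ that contains it, we get
\[ M_W\vf\le2\sup_{Q\in\calS}h_Q. \]
By sparseness and Doob's inequality, for $g\ge0$,
\begin{equation}\label{eq:carleson}
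\sum_{Q\in\calS}|Q|\Big(\dashint_Qg\Big)^{1+\delta}\le2\int(M^\calD g)^{1+\delta}\lesssim\delta^{-1}\int g^{1+\delta}.
\end{equation}
Since $K\delta^{-1/p_-}\approx K^{(p_-)'}$, it suffices to prove that $\|\sup_{\calS}h_Q\|_\pp\lesssim K\delta^{-1/p_-}\|\vf\|_\pp$. Let $\calR$ be the set of unit cubes in $\calD$. We treat small and large cubes separately.

For the small cubes, fix $R\in\calR$ and normalize so that $\|\vf\chi_R\|_\pp=1$. Let $g=(1+|\vf|^\sx)\chi_R$, so that $\int g^{1+\delta}\le4$. For $Q\in\calS$ with $Q\subset R$, let $t_Q=\dashint_Qg\ge1$. Then $\|\vf\|^*_{\sx,Q}\le t_Q^{(1+\delta)a_+(Q)}$. By~\eqref{eq:carleson}, the numbers $m_Q=c\delta|Q|t_Q^{1+\delta}$ have sum at most $1$ if $c$ is small. By~\eqref{eq:hQ}, \eqref{eq:osc} and Lemma~\ref{lem:LG}(a),
\[ \|h_Q\|_\pp\le CK\delta^{-1/p_-}m_Q^{a_+(Q)}. \]
By Lemma~\ref{lem:scale}, $h_Q/(CK\delta^{-1/p_-})$ has modular at most $m_Q$. Summing over $Q$ and undoing the normalization gives
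\[ \Big\|\sup_{Q\in\calS,\,Q\subset R}h_Q\Big\|_\pp\lesssim K\delta^{-1/p_-}\|\vf\chi_R\|_\pp. \]
Lemma~\ref{lem:LG}(b) now gives the required bound for the cubes with $|Q|\le1$.

Now let $Q$ range over the cubes of $\calS$ with $|Q|>1$. If $R\in\calR$ and $R\subset Q$, then by~\eqref{eq:reduce}, on $R$ we have
\[ h_Q\le|W\calW_R^{-1}|\,c_Q|\calW_R\calW_Q^{-1}|\approx|W\calW_R^{-1}|\,\|h_Q\chi_R\|_\pp. \]
Hence $\|\chi_R\sup_Qh_Q\|_\pp\lesssim\sup_Q\|h_Q\chi_R\|_\pp$. Let $F=\sum_R\|\vf\chi_R\|_\pp\chi_R$. By Lemma~\ref{lem:LG}, \eqref{eq:hQ} and~\eqref{eq:carleson},
\begin{multline*}
\Big\|\sup_Qh_Q\Big\|_\pp\lesssim\Big(\sum_Q\|h_Q\|_\pp^{p_\infty}\Big)^{1/p_\infty}
\lesssim K\Big(\sum_Q|Q|\Big(\dashint_QF^{p_\infty/(1+\delta)}\Big)^{1+\delta}\Big)^{1/p_\infty}\\
\lesssim K\delta^{-1/p_\infty}\|F\|_{p_\infty}\lesssim K\delta^{-1/p_-}\|\vf\|_\pp.
\end{multline*}
If $p_\infty=\infty$, the sums are suprema and~\eqref{eq:carleson} is not needed. This proves the upper bound.

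To see that the power is optimal, fix $A>1$ and choose $x_0$ with $p'(x_0)\ge(p_-)'-1/\log A$. Let $w$ be the reciprocal of the weight~\eqref{eq:power} for the exponent $\cpp$, so that $\eta=A^{-p'(x_0)}$ and $[w]_{\calA_\pp}\lesssim A$. Let $g=|x-x_0|^{-n(1-\eta)}\chi_{B(x_0,1)}$. Then
\[ wg=|x-x_0|^{-n(1-\eta)/p(x_0)}\chi_{B(x_0,1)}, \]
which belongs to $L^\pp$ by~\eqref{eq:ball}, or trivially if $p(x_0)=\infty$. Averaging over cubes centered at $x_0$ shows that $Mg\gtrsim\eta^{-1}g$. So the norm of $M$ on $L^\pp(w)$ is at least $c\eta^{-1}\gtrsim A^{(p_-)'}$.
\end{proof}

\end{document}
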